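\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\MM}{\mathcal{M}^{\#}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The possible algebraic degrees of bent idempotents outside the completed Maiorana-McFarland class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang, Qi, Zhou, and Fan constructed bent idempotents over $\F_{2^n}$, $n=2m$, of every algebraic degree from $2$ to $m$. Their functions, built from quadratic idempotents, lie in the completed Maiorana-McFarland class $\MM$. Outside $\MM$, all degrees from $3$ to $m$ have so far been reached only for $n=30\cdot7^j$ and $n=70t$. This paper settles the existence problem for every $n$ and every degree. A bent idempotent, or equivalently a rotation symmetric bent function, of degree $d$ outside $\MM$ exists for all $4\le d\le m$. One of degree $3$ exists if and only if $n$ is neither $6$, nor $12$, nor a power of $2$. The constructions are explicit, and no proof relies on a computer search.
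\end{abstract}

\section{Introduction}
Bent functions, defined by Rothaus \cite{R1976}, are the Boolean functions whose Walsh transform has constant absolute value. They appear in cryptography, coding theory, and the theory of difference sets \cite{C2010,D1974}. Their simplest source is the Maiorana-McFarland construction \cite{M1973}, and the functions equivalent to its output form the class $\MM$. Many constructions that look different produce only functions in $\MM$, so it is a basic question which properties can be realized outside this class. See \cite{PPZK2026} for a survey.

A Boolean function $f$ on $\F_{2^n}$ is an idempotent if $f(x^2)=f(x)$ \cite{FF1998}. In the coordinates of a normal basis, idempotents are exactly the rotation symmetric functions. Carlet \cite{C2014} asked for bent idempotents of high algebraic degree. Su and Tang \cite{ST2017} and Tang, Qi, Zhou, and Fan \cite{TQZF2015} obtained every degree from $2$ to $m=n/2$. The latter authors add a polynomial in the forms $\Tr_1^n(ux)$, $u\in\F_{2^m}$, to a quadratic bent idempotent. The resulting function is affine on each coset of $\F_{2^m}$, and so it belongs to $\MM$.

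Much less is known outside $\MM$. Polujan, Kudin, and Pasalic \cite{PKP2024} found cubic rotation symmetric examples in $10$ variables. They also showed that a family of degree $m$ due to Su \cite{S2019} is outside $\MM$ for $n\ge8$. Recently D.~Tang \cite{T2026} obtained every degree from $3$ to $m$ when $n=30\cdot7^j$ or $n=70t$. Without the symmetry requirement, cubic bent functions outside $\MM$ exist for all even $n\ge10$ \cite{PP2020}. One might therefore expect every degree from $3$ to $m$ to occur among idempotents as soon as $n\ge10$.

In this paper, we show that this expectation fails for infinitely many $n$, and we find all the exceptions. Our main result, Theorem \ref{main}, says that a bent idempotent of degree $d$ over $\F_{2^n}$ outside $\MM$ exists if and only if
$$
4\le d\le m,\qquad\text{or}\qquad d=3\ \text{ and }\ n\notin\{6,12\}\cup\{2,4,8,16,\dots\}.
$$
First, we give five families which together cover all these pairs $(n,d)$. They use Carlet's secondary constructions \cite{C1996,C2004}, and one of them starts from Su's function in $8$ variables. The indirect sum was applied to rotation symmetric functions in \cite{CGL2014}. Our bounds on subspaces with vanishing second derivatives follow the approach to sums and concatenations in \cite{PP2020,ZPBW2024,KPPZ2024}. Second, we prove that every cubic bent idempotent lies in $\MM$ when $n$ is a power of $2$ or $n=12$.

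Section II fixes notation and proves some general lemmas. Section III contains the constructions. Section IV treats the exceptional values of $n$ and completes the classification. Section V concludes the paper.

\section{Preliminaries}

Let $V$ be an $\F_2$-space of dimension $n=2m$ with a nondegenerate symmetric bilinear form $u\cdot x$. For a Boolean function $f$ on $V$, put
$$
D_af(x)=f(x+a)+f(x),\qquad \W_f(u)=\sum_{x\in V}(-1)^{f(x)+u\cdot x}.
$$
The function $f$ is bent if $\W_f=2^m(-1)^{\widetilde f}$ for some Boolean function $\widetilde f$, which is called its dual and is again bent. Equivalently, $D_af$ is balanced for all $a\ne0$. A bent function has degree at most $m$ when $m\ge2$. If $\deg q\le2$, the constant $D_aD_bq$ is an alternating bilinear form in $(a,b)$, the polar form of $q$. Such a $q$ is bent if and only if its polar form is nondegenerate, and then the polar form of $\widetilde q$ has the inverse matrix. It is balanced if and only if $D_aq=1$ for some $a$ in the radical of the polar form. These facts can be found in \cite{C2010}.

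\begin{definition}
The class $\MM$ consists of the functions obtained from $x\cdot\pi(y)+h(y)$, where $\pi$ permutes $\F_2^m$, by an affine change of variables and the addition of an affine function. A subspace $W$ is an $\mathcal M$-subspace of a Boolean function $f$ if $D_aD_bf=0$ for all $a,b\in W$.
\end{definition}

\begin{lemma}[\cite{D1974,R1976}; see also \cite{C2010,PP2020}]\label{dillon}
A bent function in $2m$ variables is in $\MM$ if and only if it has an $\mathcal M$-subspace of dimension $m$. The class $\MM$ is closed under taking duals. It contains all quadratic bent functions and all bent functions in at most $6$ variables.
\end{lemma}

A function on $\F_2^n$ is rotation symmetric if it is invariant under the cyclic shift of coordinates. If $\theta$ is a normal element of $\F_{2^n}$, then $f$ is rotation symmetric if and only if
\begin{equation}\label{normal}
x\longmapsto f\bigl(\Tr_1^n(\theta x),\Tr_1^n(\theta^2x),\dots,\Tr_1^n(\theta^{2^{n-1}}x)\bigr)
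\end{equation}
is an idempotent. This linear change of variables preserves bentness, degree, and membership in $\MM$. Hence we work with rotation symmetric functions, in one of the following two systems of coordinates.

If $n=lt$, split $x\in\F_2^n$ into the blocks $v_j=(x_j,x_{j+t},x_{j+2t},\dots)\in\F_2^l$, $0\le j<t$. The cyclic shift sends $(v_0,\dots,v_{t-1})$ to $(v_1,\dots,v_{t-1},v_0')$, where $v_0'$ is the shift of $v_0$. In particular, $\sum_jg(v_j)$ is rotation symmetric whenever $g$ is.

Next, write $n=Nk$ with $N$ a power of $2$ and $k$ odd. Let $E_l$ be the space of vectors of even weight in $\F_2^l$, let $\one$ be the all-one vector, and put $K=E_k$. The dot product is nondegenerate on $K$. Index the coordinates by $\Z_N\times\Z_k$, and write the $i$th row as $s_i\one+z_i$ with $s_i\in\F_2$ and $z_i\in K$. Thus
$$
x=(s,z)\in\F_2^N\times K^N .
$$
Rotation symmetry means invariance under two maps: the shift $\sigma$ of the index $i\in\Z_N$, and the map $\rho$ which fixes $s$ and cyclically shifts every $z_i$. The $\sigma$-invariant subspaces of $\F_2^N$ are
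\begin{equation}\label{flag}
V_i=\ker(1+\sigma)^i=\mathrm{im}(1+\sigma)^{N-i},\qquad \dim V_i=i,\qquad 0\le i\le N.
\end{equation}
Consequently $V_i^\perp=V_{N-i}$ for every nondegenerate $\sigma$-invariant alternating form.

When $k=3$, we identify $K$ with $\F_4=\{0,1,\omega,\bar\omega\}$ so that $\rho$ is multiplication by $\omega$. We write $\bar z=z^2$ and $\Tr(z)=z+\bar z$. A Hermitian form $H$ on $\F_4^j$ is linear in its first argument. It gives a $\rho$-invariant quadratic Boolean function $H[z]=H(z,z)$ with polar form $\Tr\,H(z,z')$. Diagonalizing $H$ shows that
\begin{equation}\label{hermsum}
\sum_{z\in\F_4^j}(-1)^{H[z]}=(-2)^{2j-\mathrm{rank}\,H}.
\end{equation}

The next two lemmas are used to prove bentness. The first is due to Carlet \cite{C1996}.

\begin{lemma}\label{glue}
Let $f(s,z)=h(s)+G_s(z)$, where every $G_s$ is bent. If $s\mapsto h(s)+\widetilde{G_s}(u)$ is bent for every $u$, then $f$ is bent, and $\widetilde f(\cdot,u)$ is the dual of this function.
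\end{lemma}
\begin{proof}
In $\W_f$, sum first over $z$ and then over $s$.
\end{proof}

\begin{lemma}\label{isotropic}
Let $h$ be a quadratic bent function, and let $X\subseteq X^\perp$ with respect to its polar form $B$. If $\psi$ is invariant under translation by $X$ and affine on every coset of $X^\perp$, then $h+\psi$ is bent.
\end{lemma}
\begin{proof}
Fix $c$. The sum of $(-1)^{h(s)+\psi(s)+c\cdot s}$ over a coset $s+X$ vanishes unless $B(s,x)=h(x)+h(0)+c\cdot x$ for all $x\in X$. This condition defines one coset of $X^\perp$, which does not depend on $\psi$. On that coset $\psi$ agrees with an $X$-invariant affine function $\psi'$. Hence $\W_{h+\psi}(c)=\W_{h+\psi'}(c)$, and $h+\psi'$ is bent.
\end{proof}

The following lemma bounds the dimension of $\mathcal M$-subspaces.

\begin{lemma}\label{bound}
Let
$$
f(s,z_1,\dots,z_t)=h(s)+\sum_{j=1}^tG_j(c_j(s),z_j),\qquad s\in S,\quad z_j\in Z_j,
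$$
where each $c_j:S\to C_j$ is linear. Assume that $G_j(c,\cdot)$ has degree at most $2$ and polar form $B_j+B_{j,c}$, where $B_j$ is nondegenerate and $B_{j,c}$ is linear in $c$. Let $R_j(C)$ be the common radical of the forms $B_{j,c}$, $c\in C$. Suppose that
\begin{equation}\label{loss}
\dim C+\dim R_j(C)\le\tfrac12\dim Z_j
\end{equation}
for every $j$ and every nonzero subspace $C\subseteq C_j$. Then each $\mathcal M$-subspace $W$ of $f$ satisfies
$$
\dim W\le\dim\bigcap_j\ker c_j+\tfrac12\sum_j\dim Z_j .
$$
\end{lemma}
\begin{proof}
Let $W_S$ be the projection of $W$ to $S$, let $W_0$ be the kernel of this projection, and put $I=\{j:c_j(W_S)\ne0\}$. Take $a\in W_0$ and $w\in W$ with projection $s$. The function $z\mapsto D_aD_wf(0,z)$ is affine with linear part $\sum_jB_{j,c_j(s)}(a_j,z_j)$. It vanishes, so $a_j\in R_j(c_j(W_S))$ for all $j$. The elements of $W_0$ with $a_j=0$ for all $j\in I$ form a totally isotropic subspace for $\bigoplus_{j\notin I}B_j$. Therefore
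$$
\dim W_0\le\sum_{j\in I}\dim R_j(c_j(W_S))+\tfrac12\sum_{j\notin I}\dim Z_j,\qquad
\dim W_S\le\dim\bigcap_j\ker c_j+\sum_{j\in I}\dim c_j(W_S).
$$
Add these inequalities and apply (\ref{loss}).
\end{proof}

To control degrees, we use the following rotation symmetric functions on $E_l$. Let $F_e(y)=\sum_{i\in\Z_l}y_iy_{i+1}\cdots y_{i+e-1}$ for $2\le e\le l-3$. Let $F_{l-1}$ be the indicator of $\{0\}$ and, for even $l$, let $F_{l-2}$ be the indicator of $\{0,\one\}$.

\begin{lemma}\label{degree}
Each $F_e$ has degree $e$ on $E_l$. For $2\le e\le l-3$, the function $(y_{-1}+y_0+y_1)F_e$ has degree $e+1$ on $E_l$.
\end{lemma}
\begin{proof}
The claim is clear for the two indicators. Let $2\le e\le l-3$, $p=\sum_iy_i$, and $\lambda=\sum_i\lambda_iy_i=y_{-1}+y_0+y_1$. Exactly three monomials of $F_e$ divide $y_0y_1\cdots y_{e+1}$. So its coefficient in $(1+p)\lambda F_e$ is
$$
(\lambda_e+\lambda_{e+1})+(\lambda_0+\lambda_{e+1})+(\lambda_0+\lambda_1)=\lambda_e+\lambda_1=1 .
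$$
For a function that is nonzero on $E_l$, the degree of its product with $1+p$ is one more than its degree on $E_l$. Both claims follow.
\end{proof}

\section{Infinite families of bent idempotents outside $\MM$}

Each family below is given in rotation symmetric form, and (\ref{normal}) turns it into a family of idempotents. On $K$, put $\Lambda=\rho+\rho^{-1}$. This map is invertible, because $\rho^2z=z$ and $z\in K$ imply $z=0$.

\subsection{Cubic bent idempotents from pairs of quadratic forms}

Let $k\ge5$. Define two $\rho$-invariant quadratic functions of $a\in K$ by
$$
q_0(a)=\sum_{i<j}a_ia_j,\qquad q_1(a)=a\cdot\rho a .
$$
Their polar forms are $a\cdot a'$ and $a\cdot\Lambda a'$, so both are bent. The polar form of $q_0+q_1$ has radical
$$
R=\{a\in K:a_{i-1}+a_i+a_{i+1}=0\text{ for all }i\}.
$$
Its dimension $r$ is $2$ if $3\mid k$ and $0$ otherwise. In both cases
\begin{equation}\label{kr}
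k\ge2r+5 .
\end{equation}
The function $A=\widetilde{q_0}+\widetilde{q_1}$ has the nonzero polar form $u\cdot(1+\Lambda^{-1})u'$.

\begin{theorem}\label{cubic5}
Let $n=Nk$, where $N\ge2$ is a power of $2$ and $k\ge5$ is odd. Then
$$
f(s,z)=\sum_{i=0}^{N/2-1}s_is_{i+N/2}+\sum_{i\in\Z_N}q_{s_i}(z_i)
$$
is a cubic rotation symmetric bent function outside $\MM$.
\end{theorem}
\begin{proof}
The function is cubic and invariant under $\sigma$ and $\rho$. For fixed $s$, the dual of the second sum is $\sum_i(\widetilde{q_0}(u_i)+s_iA(u_i))$, which is affine in $s$. By Lemma \ref{glue}, $f$ is bent. Apply Lemma \ref{bound} with $c_i(s)=s_i$. Condition (\ref{loss}) reads $1+r\le(k-1)/2$ and follows from (\ref{kr}). Hence every $\mathcal M$-subspace has dimension at most $N(k-1)/2<m$.
\end{proof}

\subsection{Bent idempotents of degree at least four for $n\equiv2\pmod4$}

Keep the notation above, let $N=2$, and write $(s,t,a,b)$ for $(s_0,s_1,z_0,z_1)$. For a rotation symmetric function $F$ on $K$, put
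$$
g(s,t,a,b)=st+G_{st}(a,b),\qquad G_{st}(a,b)=q_s(a)+q_t(b)+(1+s+t)F(\Lambda^s(a+b)).
$$
The required functions are the duals of these.

\begin{theorem}\label{mod2}
Let $n=2k$ with $k\ge5$ odd. Then $g$ is bent, and its dual
\begin{equation}\label{dual}
\widetilde g(c,c',u,v)=\widetilde{q_0}(u)+\widetilde{q_0}(v)+(c+A(u))(c'+A(v))+F(u+v)\bigl(c+c'+A(u)+A(v)\bigr)
\end{equation}
is a rotation symmetric bent function outside $\MM$. Its degree is $4$ for $F=0$, it is $d$ for $F=F_{d-2}$ with $5\le d\le k-1$, and it is $k$ for $F=F_{k-1}$.
\end{theorem}
\begin{proof}
With $y=a+b$, we have $G_{ss}=a\cdot\Lambda^sy+q_s(y)+F(\Lambda^sy)$. In $\W_{G_{ss}}(u,v)$, summation over $a$ forces $\Lambda^sy=u+v$. So the term containing $F$ adds $F(u+v)$ to the dual. Thus all four functions $G_{st}$ are bent, and
$$
\widetilde{G_{st}}(u,v)=\widetilde{q_0}(u)+\widetilde{q_0}(v)+sA(u)+tA(v)+(1+s+t)F(u+v).
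$$
This is affine in $(s,t)$, so Lemma \ref{glue} shows that $g$ is bent and gives (\ref{dual}). Both $g$ and the dot product are invariant under $\sigma$ and $\rho$, and hence so is $\widetilde g$.

Let $W$ be an $\mathcal M$-subspace of $g$, and let $W_0=W\cap\{s=t=0\}$. The space $W_0$ is totally isotropic for the quadratic bent function $G_{10}$. So $\dim W\le k-1$ if $W=W_0$.

Suppose that $W$ contains a vector $(1,1,w)$. For $\alpha\in W_0$, we have $D_\alpha G_{10}(z)=D_\alpha G_{01}(z+w)$. Comparing linear parts gives $\alpha\in R\times R$. Hence $\dim W\le2+2r<k$.

In the remaining case we may assume, by symmetry, that $W$ is spanned by $W_0$ and a vector $(1,0,w)$. Then $D_\alpha G_{00}(z)=D_\alpha G_{10}(z+w)$ for $\alpha=(\alpha_1,\alpha_2)\in W_0$. Differentiating along $(\xi,\xi)$ removes $F$ and gives $\xi\cdot(1+\Lambda)\alpha_1=0$ for all $\xi\in K$. So $W_0\subseteq R\times K$. Since $W_0\cap(0\times K)$ is totally isotropic, $\dim W\le1+r+(k-1)/2<k$. By Lemma \ref{dillon}, $g$ and $\widetilde g$ are outside $\MM$.

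For $F=0$, the degree of (\ref{dual}) is $4$. For $F=F_e$ with $3\le e\le k-3$, it is at most $e+2$. Choose $\xi\in K$ such that
$$
\xi\cdot(1+\Lambda^{-1})y=y_{-1}+y_0+y_1\qquad(y\in K).
$$
This is possible because $1+\Lambda=\Lambda(1+\Lambda^{-1})$. The derivative of $\widetilde g$ along $(0,0,\xi,\xi)$ is $(y_{-1}+y_0+y_1)F_e(y)$, with $y=u+v$, plus terms of degree at most $3$. By Lemma \ref{degree} it has degree $e+1$, so $\deg\widetilde g=e+2$. Finally, for $F=F_{k-1}$, the derivative with respect to $c$ has degree $k-1$, so $\deg\widetilde g=k$.
\end{proof}

\subsection{Bent idempotents of degree at least four for $n\equiv4\pmod8$}

Let $N=4$ and $k\ge3$, so that $m=2k$. Put $p=s_0+s_1+s_2+s_3$, which is the parity of $x$. The vector $y=(x_i+x_{i+m})_{0\le i<m}$ is a linear recoding of $(s_0+s_2,s_1+s_3,z_0+z_2,z_1+z_3)$. It lies in $E_m$ exactly when $p=0$. For a rotation symmetric function $F$ on $E_m$, put
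$$
G_s(z)=\begin{cases}
z_0\cdot z_2+z_1\cdot z_3+F(y),&p=0,\\[2pt]
\sum_{i\in\Z_4}(s_i+s_{i+1})\,z_i\cdot\rho z_{i+2},&p=1.
\end{cases}
$$

\begin{theorem}\label{mod4}
Let $n=4k$ with $k\ge3$ odd. Then $f(s,z)=s_0s_2+s_1s_3+G_s(z)$ is a rotation symmetric bent function outside $\MM$. Its degree is $4$ for $F=0$, and it is $d$ for $F=F_{d-1}$ with $5\le d\le m$.
\end{theorem}
\begin{proof}
Invariance under $\sigma$ and $\rho$ is clear. If $p=0$, then $z_i\cdot z_{i+2}=z_i\cdot(z_i+z_{i+2})$ shows that $G_s$ is a Maiorana-McFarland bent function. It depends on $s$ only through $s_0+s_2$. If $p=1$, then $G_s=z_0\cdot\rho^{\pm1}z_2+z_1\cdot\rho^{\pm1}z_3$, which is bent and equal to its dual. In both cases $G_{s+\one}=G_s$. Hence $s\mapsto\widetilde{G_s}(u)$ is invariant under $X=\{0,\one\}$ and affine on both cosets of $X^\perp=\{p=0\}$. By Lemmas \ref{isotropic} and \ref{glue}, $f$ is bent.

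On the hyperplane $p=1$, use the coordinates $s_0$, $w=s_0+s_1$, $w'=s_1+s_2$, and $z$. There $f=s_0+g(w,w',z)$, where
$$
g=w+ww'+\bigl(z_2\cdot\rho z_0+w\,z_0\cdot\Lambda z_2\bigr)+\bigl(z_3\cdot\rho z_1+w'\,z_1\cdot\Lambda z_3\bigr).
$$
Since $\Lambda$ is invertible, Lemma \ref{bound} applies with $Z_1=Z_2=K^2$. It shows that the $\mathcal M$-subspaces of $g$ have dimension at most $2(k-1)=m-2$.

Suppose that $f$ has an $\mathcal M$-subspace $W$ of dimension $m$. Let $e=(\one,0)$, so that $D_ef=p$. If $e\in W$, then $W\subseteq\ker p$. So, whether or not $e\in W$, the image of $W\cap\ker p$ in $\ker p/\langle e\rangle$ has dimension at least $m-1$. This image is an $\mathcal M$-subspace of $g$, which is a contradiction.

For $F=0$, the function $f$ is quadratic on $p=0$ and cubic on $p=1$, so it has degree $4$. In general we add $(1+p)F(y)$, which has degree $d$ for $F=F_{d-1}$ by Lemma \ref{degree}.
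\end{proof}

\subsection{Bent idempotents of degree at least four for $n\equiv0\pmod8$}

On $\F_2^8$, put $Q(x)=\sum_{i=0}^3x_ix_{i+4}$ and $y=(x_i+x_{i+4})_{0\le i<4}$. We start from Su's function \cite{S2019}
$$
g(x)=Q(x)+\sum_{i\in\Z_8}x_ix_{i+1}x_{i+2}(1+x_{i+4}).
$$
It is known to be bent \cite{S2019} and outside $\MM$ \cite{PKP2024}. We need stronger forms of both facts, and we prove them directly. Let $\varphi_0=1$ and $\varphi_1=\sum_ix_i$. Let $\varphi_3$ and $\varphi_4$ be the indicators of the conditions $y\in\{0,\one\}$ and $y=0$. Each $\varphi_i$ is rotation symmetric, has degree $i$, and depends only on $y$.

\begin{lemma}\label{su1}
The function $g$ is bent. Moreover, there are Boolean functions $\varphi_i^*$ such that, for all $\alpha_i\in\F_2$, the function $g+\sum_i\alpha_i\varphi_i$ is bent with dual $\widetilde g+\sum_i\alpha_i\varphi_i^*$.
\end{lemma}
\begin{proof}
Define
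\begin{align*}
T_i&=\{x:(x_i,\dots,x_{i+3})=(1,1,1,0),\ x_{i-1}=x_{i+4}\},\\
T_i'&=\{x:(x_i,\dots,x_{i+3})=(0,1,1,1),\ x_{i-1}=x_{i+4}\}.
\end{align*}
Splitting each term of $g+Q$ according to the value of $x_{i+3}$ gives
$$
g+Q=\sum_ix_ix_{i+1}x_{i+2}(1+x_{i+3})(1+x_{i-1}+x_{i+4})=\sum_i1_{T_i}.
$$
The only cyclic word of length $8$ containing $1110$ twice is $11101110$, and it lies in no $T_i$. So the sets $T_i$ are disjoint, and likewise the sets $T_i'$.

On $T_0$ we have $Q=x_4+x_5+x_6$. Summing over $x_4=x_7$, $x_5$, and $x_6$ gives
$$
(-1)^{Q(u)}\sum_{x\in T_0}(-1)^{Q(x)+u\cdot x}=
\begin{cases}
8,&(u_4,\dots,u_7)=(1,1,1,0),\\
8(-1)^{u_3+u_0},&(u_4,\dots,u_7)=(0,1,1,1),\\
0,&\text{otherwise}.
\end{cases}
$$
A cyclic word contains $1110$ and $0111$ equally often. So the eight shifts of this expression add up to $16\sum_i1_{T_i'}(u)$. As $\W_Q=16(-1)^Q$, the function $g$ is bent with dual $Q+\sum_i1_{T_i'}$.

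Let $F(y)=\alpha_3\varphi_3+\alpha_4\varphi_4$. Summing over $x_0,\dots,x_3$ with $y$ fixed shows that $Q+F(y)$ is bent with dual $Q+F(y+\one)$. Both $F(y)$ and $F(y+\one)$ vanish unless $y\in\{0,\one\}$, while $y_i\ne y_{i+3}$ on $T_i$ and on $T_i'$. The supports are therefore disjoint, and
$$
\W_{g+F}=\W_g+\W_{Q+F}-\W_Q=16(-1)^{\widetilde g+F(y+\one)}.
$$
Adding $\varphi_1$ translates the dual by the all-one vector, which does not change $y$. So we may take $\varphi_0^*=1$, $\varphi_1^*=D_{\one}\widetilde g$, $\varphi_3^*=\varphi_3$, and for $\varphi_4^*$ the indicator of $y=\one$.
\end{proof}

\begin{lemma}\label{su2}
Let $U=\{x\in\F_2^8:y=0\}$. Then $U$ is not an $\mathcal M$-subspace of $g$. If $W\not\subseteq U$ is a subspace with $D_\xi D_aD_bg=0$ for all $\xi\in U$ and $a,b\in W$, then $\dim W\le3$.
\end{lemma}
\begin{proof}
The fourth derivative of $g$ is the alternating form $\Phi=\sum_ix_i\wedge x_{i+1}\wedge x_{i+2}\wedge x_{i+4}$. Let $\xi_i\in U$, $i\in\Z_4$, have ones in positions $i$ and $i+4$. Writing $ijl$ for $x_i\wedge x_j\wedge x_l$, we have
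$$
\Phi(\xi_0,\cdot,\cdot,\cdot)=012+124+056+456+137+357+236+267 .
$$
Contracting with $a=\sum_ia_i\xi_i$ gives
$$
\Phi(\xi_0,a,\cdot,\cdot)=a_1\,y_0\wedge y_2+a_2(y_0\wedge y_1+y_2\wedge y_3)+a_3\,y_1\wedge y_3 .
$$
This is a form on $\F_2^8/U$ with Pfaffian $a_2+a_1a_3$. In particular $\Phi(\xi_0,\xi_2,\cdot,\cdot)$ is nondegenerate there, which proves the first claim. The image of $W$ in $\F_2^8/U$ is totally isotropic for this form, so it has dimension at most $2$.

Let $a\in W\cap U$. The image of $W$ is nonzero and lies in the radical of every $\Phi(\xi_i,a,\cdot,\cdot)$. By rotation, $a_{i+2}=a_{i+1}a_{i+3}$ for all $i$. So all $a_i$ are equal, and $\dim(W\cap U)\le1$.
\end{proof}

Let $n=8t$, and use the blocks $v_0,\dots,v_{t-1}\in\F_2^8$. Every $d$ with $5\le d\le4t$ is a sum of $t$ elements of $\{0,1,3,4\}$: use $4j$, $4j+1$, $4(j-1)+3+3$, or $4j+3$, and pad with zeros. Fix one such word of length $t$, and let $\mathcal J_d$ be the set of its distinct cyclic shifts. Put $\mathcal J_4=\emptyset$.

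\begin{theorem}\label{mod8}
Let $n=8t$ and $4\le d\le m$. Then
$$
f(v_0,\dots,v_{t-1})=\sum_{j=0}^{t-1}g(v_j)+\sum_{J\in\mathcal J_d}\prod_{j=0}^{t-1}\varphi_{J_j}(v_j)
$$
is a rotation symmetric bent function of degree $d$ outside $\MM$.
\end{theorem}
\begin{proof}
Rotation symmetry is clear. The leading parts of the products have different degree patterns in the blocks, so they do not cancel, and $\deg f=d$.

As a function of $v_0$ alone, $f$ has the form in Lemma \ref{su1}. So taking the Walsh transform in $v_0$ gives a factor $16$ and replaces $g(v_0)$ and $\varphi_i(v_0)$ by $\widetilde g(u_0)$ and $\varphi_i^*(u_0)$. The result has the same form in $v_1$. Continuing through all blocks shows that $f$ is bent.

Suppose that $W$ is an $\mathcal M$-subspace of dimension $4t$. Differentiating along a vector of $U$ in block $j$ removes all terms of $f$ except $g(v_j)$. So the projection of $W$ to each block satisfies the derivative condition of Lemma \ref{su2}. It is therefore contained in $U$ or has dimension at most $3$. This forces $W=U^t$. But then $U$ is an $\mathcal M$-subspace of $g$, contrary to Lemma \ref{su2}.
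\end{proof}

\subsection{Cubic bent idempotents from Hermitian forms}

Theorem \ref{cubic5} does not apply to $k=3$, because $\F_4$ carries only one nondegenerate alternating form over $\F_2$. We use instead a family of forms on $\F_4^4$. For $c\in E_4$, put
$$
H_c[\zeta]=\sum_{i\in\Z_4}\Bigl((1+c_i)\,\zeta_{i+1}\bar\zeta_{i+1}+c_i\Tr(\omega\zeta_i\bar\zeta_{i+1})\Bigr).
$$

\begin{lemma}\label{family}
Every $H_c$ is nonsingular. For $c\ne0$, the form $H_c+H_0$ has rank at least $3$, and it has rank $4$ for $c=(1,0,1,0)$.
\end{lemma}
\begin{proof}
Up to rotation, $c$ is $0000$, $1100$, $1010$, or $1111$. The matrix of $H_0$ is the identity. The other three matrices are
$$
\begin{pmatrix}1&\omega&0&0\\ \bar\omega&0&\omega&0\\0&\bar\omega&0&0\\0&0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&\omega&0&0\\ \bar\omega&0&0&0\\0&0&1&\omega\\0&0&\bar\omega&0\end{pmatrix},\qquad
\begin{pmatrix}0&\omega&0&\bar\omega\\ \bar\omega&0&\omega&0\\0&\bar\omega&0&\omega\\ \omega&0&\bar\omega&0\end{pmatrix}.
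$$
Each has determinant $1$. After the identity is added, the first and third have leading $3\times3$ minor $1$, and the second has determinant $1$.
\end{proof}

For $(s,z)\in\F_2^8\times\F_4^8$, put $c_j=s_j+s_{j+1}+s_{j+2}+s_{j+3}$ and
$$
g(s,z)=\sum_{i=0}^3s_is_{i+4}+\sum_{j\in\Z_8}\Bigl((1+c_j)\,z_{j+2}\bar z_{j+2}+c_j\Tr(\omega z_j\bar z_{j+2})\Bigr).
$$
This is a rotation symmetric function in $24$ variables.

\begin{theorem}\label{cubic3}
Let $n=24t$. Then $\sum_{j=0}^{t-1}g(v_j)$ is a cubic rotation symmetric bent function outside $\MM$.
\end{theorem}
\begin{proof}
The vectors $c'=(c_0,c_2,c_4,c_6)$ and $c''=(c_1,c_3,c_5,c_7)$ lie in $E_4$, and
$$
g=\sum_{i=0}^3s_is_{i+4}+H_{c'}[z_0,z_2,z_4,z_6]+H_{c''}[z_1,z_3,z_5,z_7].
$$
By Lemma \ref{family}, this is bent in $z$ for each $s$. At a fixed point, its dual is $\sum_is_is_{i+4}+\psi'(c')+\psi''(c'')$ for some Boolean functions $\psi'$ and $\psi''$.

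The map $s\mapsto c$ is $(1+\sigma)^3$. In the notation (\ref{flag}), its kernel is $X=V_3$, and it sends $X^\perp=V_5$ onto $V_2$, the space of vectors of period $2$. So on a coset of $X^\perp$ each of $c'$ and $c''$ ranges over an affine line. Every Boolean function on a line is affine. Hence $\psi'(c')+\psi''(c'')$ satisfies the hypothesis of Lemma \ref{isotropic}. By Lemma \ref{glue}, $g$ is bent, and so is the direct sum.

Apply Lemma \ref{bound} to the $2t$ Hermitian blocks. For a nonzero subspace $C\subseteq E_4$, Lemma \ref{family} shows that the common radical has $\F_2$-dimension at most $2$, and dimension $0$ if $\dim C=3$. So (\ref{loss}) holds. Every $\mathcal M$-subspace has dimension at most $3t+8t<12t$. Thus the function is outside $\MM$, and in particular it is not quadratic.
\end{proof}

\section{The exceptional cubic cases and the classification}

\subsection{Cubic bent idempotents when $n$ is a power of two}

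\begin{theorem}\label{power}
Let $n=2m$ be a power of $2$. Then every rotation symmetric bent function $f$ on $\F_2^n$ of degree at most $3$ is in $\MM$.
\end{theorem}
\begin{proof}
Use the subspaces (\ref{flag}) with $N=n$. We prove the following statement by induction on $i\le m$:
\begin{equation}\label{ind}
D_af\text{ is constant on each coset of }V_{n-i}\text{ for all }a\in V_i .
\end{equation}
It is trivial for $i=0$, and for $i=m$ it says that $V_m$ is an $\mathcal M$-subspace. Assume (\ref{ind}) for some $i<m$, and write $Y=V_{n-i}$.

For each coset $v+Y$, the map $a\mapsto D_af(v)$ is a linear form $\pi(v+Y)$ on $V_i$. Only cosets with $\pi(v+Y)=u|_{V_i}$ contribute to $\W_f(u)$. Since $\W_f$ never vanishes, $\pi$ is onto the dual of $V_i$, and so it is bijective. It follows that on each coset, after the addition of a linear function, $f$ descends to a bent function on $(v+Y)/V_i$. Fix $e\in V_{i+1}\setminus V_i$. Then the function $\phi=D_ef$, of degree at most $2$, is balanced on every coset of $Y$.

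We have $\sigma^{-1}e=e+a$ with $a\in V_i$, so $\phi\circ\sigma=D_{e+a}f=\phi+D_af$. Thus $\phi\circ\sigma+\phi$ is constant on the cosets of $Y$, and it is zero on $Y$ because it vanishes at $0$. In particular, the polar form $\beta$ of $\phi$ satisfies $\beta(\sigma v,\sigma w)=\beta(v,w)$ whenever $w\in Y$.

Since $\phi|_Y$ is balanced, the radical of $\beta|_Y$ contains a vector $w$ with $D_w\phi=1$ on $Y$. If $w=v+\sigma v$ with $v\in Y$, then $\phi(v+w)=\phi(\sigma v)=\phi(v)$, which is impossible. So $w\notin V_{n-i-1}$. The radical is $\sigma$-invariant, and hence it is all of $Y$. Thus $\phi|_Y$ is affine. Its linear part is the unique nonzero $\sigma$-invariant linear form $\ell$ on $Y$, and $\ker\ell=V_{n-i-1}$.

On $v+Y$, the function $\phi$ is affine with linear part $\ell+\beta(v,\cdot)$. The forms $\beta(v,\cdot)|_Y$ make up a $\sigma$-invariant space. If this space is nonzero, it contains $\ell$, because $\sigma$ is unipotent. Then $\phi$ is constant on some coset of $Y$, which is a contradiction. So the linear part is $\ell$ on every coset, and $\phi$ is constant on the cosets of $V_{n-i-1}$. As $D_{e+a}f=\phi+D_af$ for all $a\in V_i$, this proves (\ref{ind}) for $i+1$.
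\end{proof}

\subsection{Cubic bent idempotents in twelve variables}

Let $f$ be a rotation symmetric bent function of degree at most $3$ on $\F_2^4\times\F_4^4$. Choose a basis $\eps_0,\dots,\eps_3$ of $\F_2^4$ and an $\F_4$-basis $e_0,\dots,e_3$ of $\F_4^4$ such that
$$
\sigma^{-1}\eps_i=\eps_i+\eps_{i+1},\qquad \sigma e_i=e_i+e_{i+1},\qquad \eps_4=0,\quad e_4=0 .
$$
In this subsection, $s_i$ and $z_i$ denote coordinates in these bases. For a Hermitian form $A$, write $A(a,b)=A(e_a,e_b)$ and $\partial A=A(\sigma\cdot,\sigma\cdot)+A$. Then
\begin{equation}\label{partial}
(\partial A)(a,b)=A(a+1,b)+A(a,b+1)+A(a+1,b+1).
\end{equation}
Let $L=\langle e_2,e_3\rangle$, which is both the kernel and the image of $1+\sigma^2$. We have
\begin{equation}\label{partial2}
(\partial^2A)(z,\xi)=A(z+\sigma^2z,\xi)\qquad(\xi\in L).
\end{equation}

\begin{lemma}\label{form12}
We can write
$$
f(s,z)=h(s)+H_s[z]+\Tr(\gamma z_0z_1z_2),\qquad H_s=H+\sum_{i=0}^3s_iA_i,\qquad A_i=\partial^iA_0,
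$$
where $H$ and $A_0$ are Hermitian forms, $\gamma\in\F_4$, and the following hold.
\begin{enumerate}
\item $h$ is a $\sigma$-invariant quadratic bent function.
\item $H(a,b)=0$ for $a+b\ge4$, $H(2,1)\in\F_2$, and $H(3,0)=H(2,1)+\gamma$.
\item For every $s$, the linear form $r_s(z)=H_s(z,e_3)$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f$ as a multilinear polynomial in $s_i$, $z_i$, and $\bar z_i$. By $\rho$-invariance, the only monomials involving $z$ are $z_a\bar z_b$, $s_iz_a\bar z_b$, $z_az_bz_c$, and $\bar z_a\bar z_b\bar z_c$. The terms $z_az_bz_c$ define a $\sigma$-invariant alternating trilinear form over $\F_4$. Such a form is a multiple of $z_0\wedge z_1\wedge z_2$. Comparing the remaining terms of $f\circ\sigma=f$ gives $h\circ\sigma=h$, $A_{i+1}=\partial A_i$, and
$$
(\partial H)[z]=\Tr(\gamma z_2\bar z_0)+\Tr(\gamma)\Tr(z_0\bar z_1).
$$
Statement 2) follows from (\ref{partial}) at $(3,2)$, $(3,1)$, $(3,0)$, $(2,1)$, $(1,1)$, and $(2,0)$, in this order.

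For $0\ne a\in\F_2^4$, the balanced function $D_{(a,0)}f$ is the sum of $D_ah(s)$ and a Hermitian function of $z$. The latter is never balanced, by (\ref{hermsum}). So $D_ah$ is balanced, and $h$ is bent, hence quadratic.

Finally, $D_{(0,e_3)}f=r_s(e_3)+\Tr\,r_s(z)$. Its character sum is $4^4$ times the number of $s$ with $r_s=0$, and this sum is zero.
\end{proof}

\begin{lemma}\label{corner}
We have $A_0(3,3)=0$.
\end{lemma}
\begin{proof}
Suppose that $A_0(3,3)=1$. Then $A_3(3,0)=1$ and $A_3(3,b)=0$ for $b>0$. Since $r_0$ and $r_{\eps_3}$ are nonzero, $H(3,0)\notin\F_2$. Hence $\gamma\notin\F_2$ and $\Tr(\gamma^{-1})=1$.

For $\xi=e_2+\lambda e_3$, put $x_i=(A_i(e_2,\xi),A_i(e_3,\xi))\in\F_4^2$, $i=0,1$. With $b=A_0(2,3)$, equation (\ref{partial}) gives
$$
x_0=\bigl(A_0(2,2)+b\bar\lambda,\ \bar b+\bar\lambda\bigr),\qquad x_1=\bigl(1+\Tr\,b+\bar\lambda,\ 1\bigr).
$$
So $\det(x_0,x_1)=A_0(2,2)+b\bar b+\Tr\,b+\Tr\,\lambda$. Choose $\lambda$ so that this determinant is $1$, and consider
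$$
D_{(0,\xi)}f=H_s[\xi]+\Tr\,H_s(z,\xi)+\Tr(\gamma z_0z_1).
$$
The forms $H$, $A_2$, and $A_3$ vanish on $L\times L$. So the character sum over $z_2,z_3$ is zero unless $s_0x_0+s_1x_1=0$, that is, unless $s_0=s_1=0$. In that case $H_s[\xi]=0$, and the sum over $z$ is $64(-1)^{\Tr(\kappa_0\kappa_1/\gamma)}$, where $\kappa_a=H_s(e_a,\xi)$. By (\ref{partial2}), $(\kappa_0,\kappa_1)$ is a constant plus $s_2x_0+s_3x_1$. The coefficient of $s_2s_3$ in the exponent is therefore $\Tr(\gamma^{-1})=1$. So the total character sum is $\pm128$, although $D_{(0,\xi)}f$ is balanced.
\end{proof}

\begin{lemma}\label{vanish}
The form $A_0$ vanishes on $L\times L$.
\end{lemma}
\begin{proof}
We first eliminate $z_3$. By Lemma \ref{corner}, $r_s(e_3)=0$ for all $s$. So $P_s=\ker r_s/\langle e_3\rangle$ is a plane in the space with coordinates $z_0,z_1,z_2$. On $P_s$, the function $H_s[z]+\Tr(\gamma z_0z_1z_2)$ is well defined. It is $\rho$-invariant and has degree at most $3$ in two variables over $\F_4$, so it equals $G_s[z]$ for a Hermitian form $G_s$. For an $\F_4$-linear form $u$ in $z_0,z_1,z_2$, summation over $z_3$ gives
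\begin{equation}\label{reduce}
\sum_{s,z}(-1)^{f(s,z)+c\cdot s+\Tr\,u(z)}=4\sum_s(-1)^{h(s)+c\cdot s}\sum_{z\in P_s}(-1)^{G_s[z]+\Tr\,u(z)} .
\end{equation}
The left side is $\pm64$. For $u=0$, Parseval's identity in $c$ shows that the squares of the $16$ inner sums add up to $256$. By (\ref{hermsum}), every $G_s$ is nonsingular.

Let $z_u\in P_s$ be defined by $G_s(\cdot,z_u)=u|_{P_s}$, and put $\Gamma_s(u,u')=u(z_{u'})$. This is a Hermitian form, and the inner sum in (\ref{reduce}) is $4(-1)^{\Gamma_s[u]}$. Hence
\begin{equation}\label{fibre}
s\longmapsto h(s)+\Gamma_s[u]\quad\text{is bent on $\F_2^4$ for every }u .
\end{equation}
Let $\ell_a$ be the form $z\mapsto z_a$, and put $\Theta(s)=\Gamma_s(\ell_1,\ell_2)$. This is a fixed linear combination of the values $\Gamma_s[u]$. So $\Theta$ has degree at most $2$, by (\ref{fibre}). Invariance of $f$ gives $\Gamma_{\sigma s}[u]=\Gamma_s[u\circ\sigma]$, and therefore
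\begin{equation}\label{orbit}
\sum_{i=0}^3\Theta(\sigma^is)=\sum_{i=0}^3\Gamma_s\Bigl(\ell_1+i\ell_0,\ \ell_2+i\ell_1+\tbinom i2\ell_0\Bigr)=\Gamma_s[\ell_0].
\end{equation}

Call $s$ \emph{plain} if $H_s(a,b)=0$ for $a+b\ge4$. For such $s$, we have $P_s=\langle e_1,e_2\rangle$ and $G_s=H_s|_{P_s}$. Nonsingularity gives $H_s(2,1)\ne0$, and then $\Theta(s)=1/H_s(1,2)$. In particular, $s=0$ is plain, so $H(2,1)=1$.

Now suppose that $A_0$ does not vanish on $L\times L$. Put $j=1$ if $A_0(3,2)\ne0$, and $j=0$ otherwise. By (\ref{partial}),
\begin{equation}\label{weights}
A_{j+i}(a,b)=0\qquad\text{whenever } a+b\ge5-i .
\end{equation}
Let $\mu=A_j(3,1)$ and $\nu=A_j(2,2)$. The vector $\eps_{j+1}$ is plain, so
$$
0\ne H_{\eps_{j+1}}(2,1)=1+\mu+\nu .
$$
If $j=0$, then $\nu=1$ by our assumption, and so $\mu\ne0$. If $j=1$, then $\mu=A_0(3,2)\ne0$ and $\nu=\Tr\,\mu$, and so $\mu\ne1$ and $\nu=1$. Thus $\mu\ne0$ and $\nu=1$ in both cases.

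It follows that for $s\in\eps_j+\langle\eps_i:i>j\rangle$ the plane $P_s$ has a basis $e_2$, $w_s$ with $w_s\in e_0+\F_4e_1$, and that $G_s[e_2]=1$. Hence $\Gamma_s[\ell_0]=G_s[e_2]/\det G_s=1$. By (\ref{orbit}),
\begin{equation}\label{one}
\sum_{i=0}^3\Theta(\sigma^i\eps_j)=1 .
\end{equation}

Let $j=1$. The orbit of $\eps_1$ is $\eps_1+\langle\eps_2,\eps_3\rangle$. By (\ref{weights}), all $s\in\langle\eps_2,\eps_3\rangle$ are plain, and $H_s(1,2)$ does not depend on $s_3$. So $\Theta$ sums to $0$ on $\langle\eps_2,\eps_3\rangle$. By (\ref{one}), it sums to $1$ on $\langle\eps_1,\eps_2,\eps_3\rangle$. This contradicts $\deg\Theta\le2$.

Let $j=0$. By (\ref{weights}), $A_3(a,b)=0$ for $a+b\ge2$, so $P_{s+\eps_3}=P_s$. If $s_0=0$, then $s$ is plain and $A_3$ vanishes on $P_s$. If $s_0=1$, the only entry of $A_3$ on $P_s$ that can be nonzero is $A_3[w_s]$. It equals $\det G_{s+\eps_3}+\det G_s=0$. So $\Gamma_{s+\eps_3}=\Gamma_s$ for all $s$.

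For the polar form of $h$, we have $\eps_3^\perp=\langle\eps_1,\eps_2,\eps_3\rangle$. The same now holds for the polar form of the function (\ref{fibre}). Both forms are nondegenerate, so both take the value $1$ at $(\eps_1,\eps_2)$. Hence $D_{\eps_1}D_{\eps_2}\Gamma_s[u]=0$ for all $u$, and so $D_{\eps_1}D_{\eps_2}\Theta=0$. Modulo $\eps_3$, the orbit of $\eps_0$ is $\eps_0+\langle\eps_1,\eps_2\rangle$. So $\Theta$ sums to $0$ on this orbit, contrary to (\ref{one}).
\end{proof}

\begin{theorem}\label{twelve}
Every rotation symmetric bent function on $\F_2^{12}$ of degree at most $3$ is in $\MM$.
\end{theorem}
\begin{proof}
By Lemmas \ref{form12} and \ref{vanish}, every $H_s$ vanishes on $L\times L$. By (\ref{partial2}), $L$ lies in the radicals of $A_2$ and $A_3$. The space $\langle\eps_2,\eps_3\rangle=V_2$ is totally isotropic for $h$, and $\Tr(\gamma z_0z_1z_2)$ is affine on the cosets of $L$. So $f$ is affine on each coset of the $6$-dimensional space $V_2\times L$, and Lemma \ref{dillon} applies.
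\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
Let $n=2m$ and $d$ be positive integers. The following are equivalent.
\begin{enumerate}
\item There is a bent idempotent over $\F_{2^n}$ of algebraic degree $d$ outside $\MM$.
\item There is a rotation symmetric bent function on $\F_2^n$ of algebraic degree $d$ outside $\MM$.
\item Either $4\le d\le m$, or $d=3$ and $n$ is neither $6$, nor $12$, nor a power of $2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Statements 1) and 2) are equivalent by (\ref{normal}). If 2) holds, then $n\ge8$ and $3\le d\le m$ by Lemma \ref{dillon} and the degree bound for bent functions. Theorems \ref{power} and \ref{twelve} then give 3).

Conversely, assume 3), and write $n=Nk$ as before. If $4\le d\le m$, then $n\ge8$. Use Theorem \ref{mod2}, \ref{mod4}, or \ref{mod8} according as $N=2$, $N=4$, or $N\ge8$. If $d=3$, then either $k\ge5$, or $k=3$ and $N\ge8$. Use Theorem \ref{cubic5} in the first case and Theorem \ref{cubic3} in the second.
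\end{proof}

\section{Conclusion}
We have determined all pairs $(n,d)$ for which a bent idempotent of degree $d$ over $\F_{2^n}$ exists outside the completed Maiorana-McFarland class. Every degree from $4$ to $n/2$ occurs for every even $n\ge8$. Thus, in these degrees, the existence theorem of \cite{TQZF2015} remains true outside $\MM$, and the restrictions on $n$ in \cite{T2026} are unnecessary. In degree $3$, the only obstructions are $n=6$, $n=12$, and the powers of $2$. For $n=12$ and $n=2^a\ge16$, the obstruction comes from the symmetry, since cubic bent functions outside $\MM$ do exist in these dimensions \cite{PP2020}.

\begin{thebibliography}{99}
\bibitem{C1996} C. Carlet, ``A construction of bent functions,'' in Finite Fields and Applications, London Math. Soc. Lecture Note Ser., vol. 233, 1996, pp. 47--58.
\bibitem{C2004} C. Carlet, ``On the secondary constructions of resilient and bent functions,'' in Coding, Cryptography and Combinatorics, Birkh\"auser, 2004, pp. 3--28.
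\bibitem{C2010} C. Carlet, ``Boolean functions for cryptography and error correcting codes,'' in Boolean Models and Methods in Mathematics, Computer Science, and Engineering, Cambridge Univ. Press, 2010, pp. 257--397.
\bibitem{C2014} C. Carlet, ``Open problems on binary bent functions,'' in Open Problems in Mathematics and Computational Science, Springer, 2014, pp. 203--241.
\bibitem{CGL2014} C. Carlet, G. Gao, and W. Liu, ``A secondary construction and a transformation on rotation symmetric functions, and their action on bent and semi-bent functions,'' J. Combin. Theory Ser. A, vol. 127, pp. 161--175, 2014.
\bibitem{D1974} J. F. Dillon, ``Elementary Hadamard difference sets,'' Ph.D. dissertation, Univ. Maryland, 1974.
\bibitem{FF1998} E. Filiol and C. Fontaine, ``Highly nonlinear balanced Boolean functions with a good correlation-immunity,'' in EUROCRYPT '98, Lecture Notes in Computer Science, vol. 1403, 1998, pp. 475--488.
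\bibitem{KPPZ2024} S. Kudin, E. Pasalic, A. Polujan, and F. Zhang, ``When does a bent concatenation not belong to the completed Maiorana-McFarland class?'' arXiv:2404.16220, 2024.
\bibitem{M1973} R. L. McFarland, ``A family of difference sets in non-cyclic groups,'' J. Combin. Theory Ser. A, vol. 15, no. 1, pp. 1--10, 1973.
\bibitem{PPZK2026} E. Pasalic, A. Polujan, F. Zhang, and S. Kudin, ``Bent functions and the completed Maiorana-McFarland class,'' arXiv:2608.21461, 2026.
\bibitem{PKP2024} A. Polujan, S. Kudin, and E. Pasalic, ``On rotation-symmetric Boolean bent functions outside the $\MM$ class,'' in Proc. 13th Int. Workshop on Coding and Cryptography, 2024.
\bibitem{PP2020} A. Polujan and A. Pott, ``Cubic bent functions outside the completed Maiorana-McFarland class,'' Des. Codes Cryptogr., vol. 88, pp. 1701--1722, 2020.
\bibitem{R1976} O. S. Rothaus, ``On `bent' functions,'' J. Combin. Theory Ser. A, vol. 20, no. 3, pp. 300--305, 1976.
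\bibitem{S2019} S. Su, ``A new construction of rotation symmetric bent functions with maximal algebraic degree,'' Adv. Math. Commun., vol. 13, no. 2, pp. 253--265, 2019.
\bibitem{ST2017} S. Su and X. Tang, ``Systematic constructions of rotation symmetric bent functions, 2-rotation symmetric bent functions, and bent idempotent functions,'' IEEE Trans. Inf. Theory, vol. 63, no. 7, pp. 4658--4667, 2017.
\bibitem{TQZF2015} C. Tang, Y. Qi, Z. Zhou, and C. Fan, ``Constructing bent functions and bent idempotents of any possible algebraic degrees,'' arXiv:1508.05673, 2015.
\bibitem{T2026} D. Tang, ``Two constructions of rotation-symmetric bent functions outside the completed Maiorana--McFarland class with any possible algebraic degree,'' Cryptology ePrint Archive, Paper 2026/1799, 2026.
\bibitem{ZPBW2024} F. Zhang, E. Pasalic, A. Bapi\'c, and B. Wang, ``Constructions of several special classes of cubic bent functions outside the completed Maiorana-McFarland class,'' Information and Computation, vol. 297, 2024.
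\end{thebibliography}
\end{document}
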